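# Solving and implementing the relative-entropy minimum change principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum change principle selects the reverse process closest to a given forward process. For quantum relative entropy and classical-to-quantum channels, Liu and Wilde expressed the optimal measurement through a Hermitian operator that solves a nonlinear equation. They gave a locally convergent iteration for this operator and left the implementation of the measurement open. We solve the equation for every channel with a positive definite forward state, by an explicit iteration that converges globally at a linear rate independent of the dimension $d$ of the system to be reversed. We then determine the cost of implementation. Let $k$ bound the norm of the Hamiltonian of the forward process, and fix the number of outcomes and the condition number of the reference state. The optimal reverse channel can be implemented on the reference state, to error $\varepsilon$, with $(k/\varepsilon)^{O(\sqrt k)}$ block-encoding queries for every $d$. The exponent $\sqrt k$ is optimal already for softmin thermal measurements with nine outcomes. Implementing these measurements on all inputs requires $d^{1/2-O(1/\sqrt k)}$ queries. As a consequence, they have no closed form of the kind that pretty good and Fermi–Dirac measurements have.

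## I. Introduction

### A. Background

Bayes' rule is the update that changes a joint distribution least while accounting for new evidence. Bai, Buscemi, and Scarani [1] extended this characterization to quantum channels. With fidelity as the measure of change, they obtained a closed-form solution, which was later rederived geometrically in [2].

Liu and Wilde [3] used quantum relative entropy instead, and took the forward channel to prepare states $\rho_x$ with probabilities $p(x)$. For $\sigma_x=p(x)\rho_x$ and a reference state $\tau$, their main theorem gives the optimal measurement as

$$M_x=\tau^{-1/2}e^{\ln\sigma_x-A}\tau^{-1/2},\qquad\text{where}\quad\sum_x e^{\ln\sigma_x-A}=\tau .$$

The choice $\tau=I/d$ defines the softmin thermal measurement. The operator $A$ is known only implicitly, and the iteration in [3] has no global rate. Quantum algorithms exist for the pretty good measurement [4] and the Fermi–Dirac thermal measurement [5], where $A$ can be eliminated. Ref. [3] identifies $A$ as the obstacle to an algorithm for the softmin measurement.

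The equation for $A$ is a one-marginal version of the optimality conditions of entropic quantum optimal transport [6]. For that problem, Randig and von Renesse [7] derived linear convergence of a dual gradient method from strong concavity. Dimension-independent convergence bounds for other entropy-regularized programs appear in [8]. None of these works concerns implementing the optimizer as a quantum channel.

### B. Summary of contributions

Our first result (Theorem 1) strengthens the main theorem of [3]. It covers general channels, bounds the dual operator independently of $d$, and gives that operator as the limit of an explicit iteration. The key step is a quadratic growth inequality whose constant is of order $1/k$. A direct estimate of the curvature of the exponential would give a constant exponentially small in $k$.

Our second result answers the implementation question of [3]. For small $\varepsilon$ and large $k$, the query complexity of the softmin measurement on its reference state is

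$$(1/\varepsilon)^{\Theta(\sqrt k)} .$$

The upper bound (Theorem 3) holds for all the channels in Theorem 1, and the lower bound (Theorem 5) uses nine outcomes. We also give an explicit circuit whose size does not depend on $d$, outside the oracles (Proposition 4).

Finally, no dimension-independent algorithm works on all inputs (Theorem 5), and the operator $A$ cannot be eliminated by any finite formula (Corollary 6).

We use accelerated gradient descent with restarts [9, 10], the adversary bound for unitary implementation [11, 12], the hybrid argument [13], and the argument behind the van Trees inequality [14]. Our hard instances are related to Magajna's discovery that Lüders operators can have negative spectrum [15].

### C. Paper organization

Section II states the principle and solves it. Section III gives the quantum algorithms, and Section IV specializes them to measurements. Section V presents the lower bounds, and Section VI concludes. The longer proofs are in the appendices.

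## II. Minimum change principle for quantum channels

We write $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt, and trace norms. Tensor factors of the identity are often omitted.

### A. Forward process

Consider a channel from a system $X$ of dimension $r\ge2$ to a system $B$ of dimension $d$. Together with a prior, it defines a state $Q_{\rm fwd}$ on $B\otimes X$, as in [1]. We use only that $Q_{\rm fwd}>0$. Write

$$\ln Q_{\rm fwd}=-H+K\otimes I,\qquad \|H\|\le k,\qquad k\ge1, \tag{1}$$

with $K$ Hermitian on $B$. One can always take $K=0$, but other choices can reduce $k$.

### B. Reverse process

Let $\tau$ be a reference state on $B$, and fix $\lambda$ and $\kappa$ such that

$$(\lambda/\kappa)I\le\tau\le\lambda I,\qquad S:=\frac{\tau}{r\lambda}. \tag{2}$$

A reverse channel $\mathcal R$ from $B$ to $X$ is specified by its transposed Choi operator $J$. This satisfies $J\ge0$, $\operatorname{Tr}_XJ=I$, and $\mathcal R(\omega)=(\operatorname{Tr}_B[J\omega])^T$. Following [1, 3], set $Q_{\rm rev}(\mathcal R):=\tau^{1/2}J\tau^{1/2}$ and consider

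$$\min_{\mathcal R}D\big(Q_{\rm rev}(\mathcal R)\,\|\,Q_{\rm fwd}\big). \tag{3}$$

### C. Global solution of the minimum change principle

Define

$$R:=3rk\sqrt\kappa,\qquad \mu:=\frac1{7r\kappa R},\qquad m:=\big\lceil 8r\sqrt{\kappa R}\,\big\rceil=O\big(r^{3/2}\kappa^{3/4}\sqrt k\big).$$

We modify the exponential outside $[-R,0]$. Let $\phi(0)=\phi'(0)=1$ and

$$\phi''(u)=e^{-|u|}+\tfrac12\min\{1,(|u|/R-1)_+\}. \tag{4}$$

Then $\phi(u)=e^u$ on $[-R,0]$, and $0<\phi''\le1$ everywhere. For Hermitian $A$ on $B$, define the convex function

$$F(A):=\operatorname{Tr}[SA]+\operatorname{Tr}\phi(-H-A),\qquad \nabla F(A)=S-\operatorname{Tr}_X\phi'(-H-A).$$

A *round* started at $A_0$ sets $G_1=A_0$ and $t_1=1$, performs

$$A_i=G_i-\frac1r\nabla F(G_i),\qquad t_{i+1}=\frac{1+\sqrt{1+4t_i^2}}2,\qquad G_{i+1}=A_i+\frac{t_i-1}{t_{i+1}}(A_i-A_{i-1}) \tag{5}$$

for $i=1,\dots,m$, and returns $A_m$. Let $A^{(j)}$ be the result of $j$ successive rounds started at $0$.

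**Theorem 1.** *Assume (1) and (2). There is a unique Hermitian $A^\star$ with*

$$\operatorname{Tr}_Xe^{-H-A^\star}=S, \tag{6}$$

*and the unique optimal channel $\mathcal R^\star$ for (3) has $J^\star=S^{-1/2}e^{-H-A^\star}S^{-1/2}$. Furthermore,*

$$\|A^\star\|\le R,\qquad -RI\le-H-A^\star\le0, \tag{7}$$

*and for every Hermitian $A$ and every $j\ge0$,*

$$F(A)-F(A^\star)\ge\frac{\operatorname{Tr}[S(A-A^\star)^2]}{7R}\ge\mu\|A-A^\star\|_2^2, \tag{8}$$

$$\|A^{(j)}-A^\star\|_2\le2^{-j}R\sqrt d . \tag{9}$$

*Proof.* See Appendix A. ∎

The exponential form of the optimizer is the one found in [3, 6]. The new statements are (7)–(9). For fixed $r$ and $\kappa$, they show that $O(\sqrt k\ln(k/\varepsilon))$ steps give root-mean-square error $\varepsilon$ in every dimension.

The next corollary gives a stopping criterion. It also addresses the question in [3] of how the solution responds to a change of $\tau$.

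**Corollary 2.** *Every Hermitian $A$ satisfies $\|A-A^\star\|_2\le\|\nabla F(A)\|_2/\mu$. If $\tau'$ also satisfies (2), then*

$$\|A^\star(\tau')-A^\star(\tau)\|_2\le7\kappa R\,\|\tau'-\tau\|_2/\lambda .$$

*Proof.* Convexity and (8) give

$$\mu\|A-A^\star\|_2^2\le\operatorname{Tr}[\nabla F(A)(A-A^\star)]. \tag{10}$$

The first claim follows by Cauchy–Schwarz. For the second, (6) and (7) give $\nabla F(A^\star(\tau'))=(\tau-\tau')/(r\lambda)$. ∎

## III. Implementing the optimal reverse channel

### A. Access model

The algorithm receives block encodings $O_H$ and $O_\tau$, which are unitaries whose top-left blocks are $H/k$ and $\tau/\lambda$. A query is a use of either unitary or its inverse, possibly controlled. The algorithm depends only on $k$, $\kappa$, $\varepsilon$, and the dimensions involved.

A channel $\mathcal R$ has *error $\varepsilon$ on the reference state* if

$$\tfrac12\|Q_{\rm rev}(\mathcal R)-Q_{\rm rev}(\mathcal R^\star)\|_1\le\varepsilon .$$

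The left side is the trace distance between the outputs of the two channels on a purification of $\tau$.

### B. Dimension-independent algorithms

**Theorem 3.** *For every $\varepsilon\in(0,1)$ and every $d$, the channel $\mathcal R^\star$ can be implemented with error $\varepsilon$ on the reference state using*

$$(rk\kappa/\varepsilon)^{O(r^{3/2}\kappa^{3/4}\sqrt k)}$$

*queries.*

*Proof.* See Appendix B. ∎

The algorithm never writes down $A^\star$. It evaluates the iteration (5) coherently, at a constant multiplicative cost per step. Theorem 3 counts only queries, but a larger exponent also allows us to bound the number of gates.

**Proposition 4.** *An explicit circuit achieves the same error with*

$$q=\exp\big(O(r^3\kappa^{3/2}k\ln^2(rk\kappa/\varepsilon))\big)$$

*queries and $O((a+1)q)$ other one- and two-qubit gates, where $a$ is the number of ancilla qubits of the oracles.*

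*Proof.* See Appendix C. ∎

## IV. Special cases

### A. Classical-to-quantum forward channels

Let $Q_{\rm fwd}=\sum_x\sigma_x\otimes|x\rangle\langle x|$. We can take $H=\sum_xH_x\otimes|x\rangle\langle x|$ with $H_x=\ln\sigma_1-\ln\sigma_x$. Thus $k$ need only bound the log-likelihood-ratio operators, however small the eigenvalues of the $\sigma_x$ are.

The operator $J^\star$ is then block diagonal, so $\mathcal R^\star$ is a measurement. It is the measurement of [3, Theorem 1], whose dual operator equals $A^\star+K-\ln(r\lambda)I$.

### B. Softmin thermal measurements

Let $\sigma_x\propto e^{-H_x}$, with a common constant of proportionality, and let $\tau=I/d$. Then $\kappa=1$, and the optimal measurement operators are $M_x^\star=re^{-H_x-A^\star}$.

For fixed $r$, Theorem 3 gives $(k/\varepsilon)^{O(\sqrt k)}$ queries. For Hamiltonians on $n$ qubits with $k=O(n)$ and constant $\varepsilon$, this is $2^{O(\sqrt n\log n)}=d^{o(1)}$.

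## V. Limitations on softmin thermal measurements

**Theorem 5.** *There are constants $k_0,c_0,C_0>0$ such that the following holds for every $k\ge k_0$ and softmin thermal measurements with $r=9$.*

1. *For every $0<\varepsilon\le k^{-40}$, there is a dimension in which error $\varepsilon$ on the reference state requires at least $(1/\varepsilon)^{c_0\sqrt k}$ queries.*
2. *There are $\delta_k,c_k>0$ such that, for infinitely many $d$, trace-distance error $\delta_k$ on every input state requires at least $c_k\,d^{1/2-C_0/\sqrt k}$ queries.*

*Proof.* See Appendix D. ∎

The first statement matches Theorem 3 up to the constant in the exponent. The second shows that Theorem 3 cannot be extended to the diamond norm.

We can now explain why $A^\star$ is unavoidable. A *closed form* is a fixed expression built from $H_1,\dots,H_r$ and scalars by finitely many sums, products, and functions of Hermitian subexpressions. Each function must be $C^2$ on a compact interval that contains the spectrum of its argument, for all $d$ and all inputs with $\|H_x\|\le k$. The pretty good and Fermi–Dirac measurements are closed forms in this sense.

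**Corollary 6.** *For $k\ge k_0$, the nine-outcome softmin thermal measurement has no closed form.*

*Proof.* Each function in a closed form extends to a compactly supported $C^2$ function, whose derivative has an integrable Fourier transform. By (B1) and induction on the expression, a closed form is Lipschitz in operator norm with a constant independent of $d$. Lemma 8(2) gives pairs of inputs whose distance tends to zero while an outcome probability differs by a fixed amount. ∎

## VI. Conclusion

We have given a globally convergent solution of the relative-entropy minimum change principle, with a dimension-independent rate, and two implementations of the optimal reverse channel. For softmin thermal measurements, the exponent of the query complexity on the reference state is now known up to a constant factor. The cost on worst-case inputs must grow polynomially with the dimension.

Several questions remain. We do not claim that the dependence on $r$ and $\kappa$ is optimal, and we have not treated singular states. Our lower bounds use nine outcomes, whereas two outcomes admit a closed form, and the cases in between are open. It would also be useful to attain the exponent of Theorem 3 in gate count.

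## Appendix A: Proof of Theorem 1

### 1. The optimizer

The operators $N=Q_{\rm rev}(\mathcal R)$ range over all $N\ge0$ with $\operatorname{Tr}_XN=\tau$. On this compact convex set, the objective equals $\operatorname{Tr}[N\ln N]+\operatorname{Tr}[NH]-\operatorname{Tr}[\tau K]$. It is strictly convex, so it has a unique minimizer $N^\star$.

The minimizer is positive definite, because at a singular $N$ the derivative toward $\tau\otimes I/r$ is $-\infty$. Stationarity says that $\ln N^\star+H$ is orthogonal to the kernel of $\operatorname{Tr}_X$, and hence acts only on $B$. Therefore $W:=N^\star/(r\lambda)=e^{-H-A^\star}$ for some $A^\star$ satisfying (6). Conversely, every solution of (6) gives a feasible stationary point, so $A^\star$ is unique.

### 2. The norm bound

Averaging over the $r^2$ Weyl unitaries on $X$ gives $W\le rS\otimes I\le I$. Hence $-H-A^\star\le0$ and $A^\star\ge-kI$.

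Let $v$ be a unit eigenvector of $A^\star$ with eigenvalue $a$, and let $P=|v\rangle\langle v|\otimes I$. Set $s=\operatorname{Tr}[PW]=\langle v|S|v\rangle\ge1/(r\kappa)$. Multiplying $\ln W=-H-A^\star$ by $PW$ and taking the trace gives

$$as=-\operatorname{Tr}[PWH]-\operatorname{Tr}[PW\ln W].$$

Since $W^2\le W$, the first term is at most $\|WP\|_2\|HP\|_2\le k\sqrt{rs}$. Jensen's inequality in the state $P/r$ bounds the second by $s\ln(r/s)$. Thus

$$a\le k\sqrt{r/s}+\ln(r/s)\le rk\sqrt\kappa+\ln(r^2\kappa)\le2rk\sqrt\kappa ,$$

which proves (7).

### 3. Quadratic growth

For $u\in[-R,0]$ and $u'\in\mathbb R$, put $t=|u'-u|$. We claim that

$$\Delta(u',u):=\phi(u')-\phi(u)-\phi'(u)(u'-u)\ge\frac{e^ut^2}{7R}. \tag{A1}$$

Indeed, $\Delta(u',u)=\int_0^t(t-w)\phi''(u\pm w)\,dw$, and $R\ge6$.

- If $t\le6R$, use $\phi''(u\pm w)\ge e^{u-w}$. This gives $\Delta\ge e^u(e^{-t}-1+t)\ge e^ut^2/(2+t)$.
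- If $t>6R$, use $\phi''(u\pm w)\ge\frac12$ for $w\ge3R$. This gives $\Delta\ge(t-3R)^2/4\ge t^2/16$.

Both bounds imply (A1).

We now argue as in the proof of Klein's inequality. Let $U^\star=-H-A^\star$ and $U=-H-A$ have eigenpairs $(u_i,e_i)$ and $(u'_j,e'_j)$, respectively. By (7), $\phi'(U^\star)=W$. By (6), $\operatorname{Tr}[S(A-A^\star)]=-\operatorname{Tr}[W(U-U^\star)]$. Therefore

$$\begin{aligned}
F(A)-F(A^\star)&=\sum_{i,j}|\langle e_i|e_j'\rangle|^2\Delta(u_j',u_i)\\
&\ge\frac1{7R}\sum_{i,j}|\langle e_i|e'_j\rangle|^2e^{u_i}(u'_j-u_i)^2\\
&=\frac{\operatorname{Tr}[W(U-U^\star)^2]}{7R}=\frac{\operatorname{Tr}[S(A-A^\star)^2]}{7R}.
\end{aligned}$$

The last step holds because $U-U^\star$ acts only on $B$. This replaces $W$, which can be exponentially small, by its marginal $S\ge I/(r\kappa)$. Thus (8) follows.

### 4. Convergence

Expanding in two eigenbases as above shows that every Lipschitz function $f$ satisfies

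$$\|f(U)-f(U')\|_2\le\operatorname{Lip}(f)\,\|U-U'\|_2 . \tag{A2}$$

The maps $A\mapsto A\otimes I$ and $\operatorname{Tr}_X$ each have Hilbert–Schmidt operator norm $\sqrt r$. Hence $\nabla F$ is $r$-Lipschitz.

For a convex function with $r$-Lipschitz gradient and minimizer $A^\star$, the iteration (5) satisfies [9, Theorem 4.4]

$$F(A_m)-F(A^\star)\le\frac{2r\|A_0-A^\star\|_2^2}{(m+1)^2}.$$

Combining this with (8) gives $\|A_m-A^\star\|_2^2\le\frac{14}{64}\|A_0-A^\star\|_2^2$. Each round therefore at least halves the distance to $A^\star$. Since $\|A^\star\|_2\le R\sqrt d$, we obtain (9). ∎

## Appendix B: Proof of Theorem 3

### 1. The adversary bound

Write $O=O_H\oplus O_\tau$, and fix a finite set of admissible oracles. The relative $\gamma_2$-norm of a family $(T_{O,O'})$ is the least $c$ for which there is a factorization

$$T_{O,O'}=L_O^\dagger\big((O-O')\otimes I\big)L'_{O'},\qquad\|L_O\|,\|L'_{O'}\|\le\sqrt c .$$

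It obeys the triangle inequality, also for integrals. Multiplying on the left by operators depending only on $O$, or on the right by operators depending only on $O'$, increases it by at most the factor of their largest norm [11, Section 3].

For a family $T=(T_O)$, let $\gamma(T)$ be this norm of $(T_O-T_{O'})$, and let $\|T\|=\max_O\|T_O\|$. The properties above give

$$\gamma(H)\le k,\qquad\gamma(S)\le\frac1r,\qquad\gamma(T\otimes I)\le\gamma(T),\qquad\gamma(\operatorname{Tr}_XT)\le r\gamma(T),$$

$$\gamma(TT')\le\gamma(T)\|T'\|+\|T\|\gamma(T').$$

Suppose that $f'(u)=\int e^{isu}d\nu(s)$ for a finite measure $\nu$. For Hermitian $T$ and $T'$, we have the standard identity (see [16])

$$f(T)-f(T')=\int d\nu(s)\int_0^1e^{iswT}(T-T')e^{is(1-w)T'}dw. \tag{B1}$$

It is verified by taking matrix elements between eigenvectors. Consequently, $\gamma(f(T))\le\|\nu\|\gamma(T)$, where $\|\nu\|$ is the total variation.

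The next lemma is due to [11, 12]. We include its proof in the form that we need.

**Lemma 7.** *If the $V_O$ are unitary and $\gamma(V)\le c$, then $O(n)$ queries implement $V_O$ with operator-norm error $2\sqrt{c/n}$.*

*Proof.* Given a factorization of $V_O-V_{O'}$, put $P_O=O^\dagger L_OV_O$. Then

$$I-V_O^\dagger V_{O'}=P_O^\dagger(I-O^\dagger O')L'_{O'}={L'_O}^\dagger(I-O^\dagger O')P_{O'},$$

where the second equality follows by taking adjoints and exchanging $O$ and $O'$. Define $\hat O=O\oplus O^\dagger$ and

$$w_O=\tfrac12(P_O+L'_O)\oplus\tfrac12O(P_O-L'_O).$$

Averaging the two expressions gives $I-V_O^\dagger V_{O'}=w_O^\dagger(I-\hat O^\dagger\hat O')w_{O'}$, and $\|w_O\|^2\le c$.

The vectors $\psi\oplus\hat Ow_O\psi$ and $V_O\psi\oplus w_O\psi$, indexed by $(O,\psi)$, thus have the same Gram matrix. A single unitary $\Theta$ maps the former to the latter.

Spread the input $\psi$ uniformly over $n$ orthogonal slots, and adjoin an auxiliary direct summand. In step $i$, apply $\hat O$ to that summand, and then apply $\Theta$ to it together with slot $i$. If the summand initially held $w_O\psi/\sqrt n$, each slot would be transformed exactly by $V_O$ and the summand would be restored. Starting with an empty summand therefore causes error at most $2\sqrt{c/n}$. ∎

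Our bound on $\gamma(V)$ will not depend on the finite set of oracles. Both $V_O$ and the algorithm are then Lipschitz in $O$, with constants independent of that set. Choosing a fine net of the compact set of admissible oracles extends the lemma to all of them, with arbitrarily small additional error.

### 2. Cost of the iteration

The functions $e^{-|u|}$ and $\Lambda_R(u)=(1-|u|/R)_+$ are Fourier transforms of probability measures. Since

$$\phi''=e^{-|u|}+\tfrac12(1-2\Lambda_{2R}+\Lambda_R),$$

we have $\gamma(\phi'(T))\le3\gamma(T)$. Thus (5) gives

$$\gamma(A_i)\le4\gamma(G_i)+4k,\qquad\gamma(G_{i+1})\le2\gamma(A_i)+\gamma(A_{i-1}).$$

Each step multiplies the running maximum of $\gamma(A_i)+k$ by at most $12$. Hence $U=-H-A^{(j)}$ satisfies $\gamma(U)\le12^{jm}k$.

### 3. From the iterate to a channel

Let $g(0)=1$ and $g'(u)=\frac12e^{-|u|/2}$. Then $0<g<2$, and $g(u)=e^{u/2}$ for $u\le0$. With $|\Gamma\rangle=\sum_x|x\rangle_X|x\rangle_{X'}$, define

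$$Y\psi:=\big(g(U)S^{-1/2}\otimes I_{X'}\big)(\psi\otimes|\Gamma\rangle),\qquad V:=\exp\big(\tfrac\pi2(Y-Y^\dagger)\big).$$

Here $V$ is a unitary on $B\oplus(B\otimes X\otimes X')$, and $Y$ is regarded as an off-diagonal block.

Let $Y^\star$ and $V^\star$ be the operators obtained with $A^\star$ in place of $A^{(j)}$. By (6) and (7), $Y^\star$ is an isometry, and tracing out $BX$ after applying it gives $\mathcal R^\star$. Because it is an isometry, $V^\star\psi=Y^\star\psi$ for $\psi\in B$.

By (A2),

$$\|V-V^\star\|_2\le\frac\pi{\sqrt2}\|Y-Y^\star\|_2\le2r\sqrt\kappa\,\|A^{(j)}-A^\star\|_2 .$$

Since $\|\tau\|\le\kappa/d$, the outputs of $V$ and $V^\star$ on a purification of $\tau$ differ in norm by at most

$$2r\kappa\,\|A^{(j)}-A^\star\|_2/\sqrt d. \tag{B2}$$

By (9), this is at most $\varepsilon/2$ for $j=\lceil\log_2(4r\kappa R/\varepsilon)\rceil$.

It remains to bound $\gamma(V)$. The formula $S^{-1/2}=\frac2\pi\int_0^\infty(S+s^2)^{-1}ds$ and the resolvent identity give $\gamma(S^{-1/2})\le\frac12(r\kappa)^{3/2}\gamma(S)$. Also, $\gamma(g(U))\le\frac12\gamma(U)$. The product rule now bounds both $\gamma(Y)$ and $\gamma(Y^\dagger)$ by $2\cdot12^{jm}kr\kappa^{3/2}$. By (B1),

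$$\gamma(V)\le7\cdot12^{jm}kr\kappa^{3/2}.$$

Apply Lemma 7 with error below $\varepsilon/2$ and output $X'$. If the state lies outside the summand containing $X'$, output a fixed state. The resulting channel has error at most $\varepsilon$ and uses $O(12^{jm}kr\kappa^{3/2}\varepsilon^{-2})$ queries, as claimed. ∎

## Appendix C: Proof of Proposition 4

Let $\Psi(A)=\operatorname{clip}(A-\nabla F(A)/r)$, where clip truncates eigenvalues to $[-R,R]$. Clipping fixes $A^\star$ and is nonexpansive by (A2). Convexity and smoothness give $\|\nabla F(A)\|_2^2\le r\operatorname{Tr}[\nabla F(A)(A-A^\star)]$. Together with (10), this yields

$$\|\Psi(A)-A^\star\|_2^2\le(1-\mu/r)\|A-A^\star\|_2^2 .$$

If $\|A\|\le2R$, the arguments of $\phi'$ and clip have norm $O(R)$. By Jackson's theorem, both functions can be replaced on that range by polynomials of degree $O(R/\delta)$ with uniform error $\delta\le1$. This changes $\Psi(A)$ by $O(\delta\sqrt d)$ in Hilbert–Schmidt norm and keeps its operator norm at most $2R$. After $T=O((r/\mu)\ln(R/\delta))$ such steps from $0$, the distance to $A^\star$ is $O(\delta\sqrt d\,r/\mu)$.

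We implement the steps with the constructions of [17]. Block encodings can be added and multiplied. A real polynomial of degree $n$, bounded by $\frac12$ on $[-1,1]$, can be applied to a Hermitian block with $O(n)$ uses of its encoding and $O(n)$ gates per ancilla qubit. The map $\operatorname{Tr}_X/r$ is obtained by treating $X$ as half of a maximally entangled ancilla.

A block encoding of $A/(4R)$ therefore yields one of the next iterate, with the same normalization. It is used $O(R^2/\delta^2)$ times, and $O(\log r)$ ancilla qubits are added.

Finally, polynomial approximations of $g$ and $u^{-1/2}$, followed by Hamiltonian simulation, implement $V$ to error $\varepsilon/2$ with overhead polynomial in $rk\kappa/\varepsilon$. By (B2), it suffices to take $\delta=(\varepsilon/(rk\kappa))^{O(1)}$. The total cost is $(R/\delta)^{O(T)}$, and $r/\mu=21r^3\kappa^{3/2}k$. ∎

## Appendix D: Proof of Theorem 5

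Throughout, $k$ is large, $b=k/4$, and $C$ denotes absolute constants. For vectors, $\|\cdot\|_2$ is the Euclidean norm and $\|\cdot\|_\infty$ is the maximum norm.

### 1. The instances

A *triple system* is a finite set $\mathcal V$ with three partitions into triples, called colors $c=1,2,3$. Let $B=\mathbb C^{\mathcal V}$. Let $E_c$ project onto the vectors that are constant on each triple of color $c$. Let $Z_c$ be diagonal, with the three cube roots of unity as its entries on each such triple.

For $\xi=(\xi_1,\xi_2,\xi_3)\in(\mathbb R^{\mathcal V})^3$ with $\|\xi\|_\infty\le1$, define nine Hamiltonians

$$H_{c,j}=-bZ_c^jE_cZ_c^{-j}-\operatorname{diag}\xi_c,\qquad j=0,1,2 .$$

Here $\|H\|\le k/2$, $S=I/9$, and $R=27k$. Let $p_v(\xi)$ be the probability that the optimal measurement returns color $1$ on input $|v\rangle$. Let $f_v(\xi)$ be the corresponding probability for a $q$-query algorithm.

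We supply the oracle

$$O_H=\begin{pmatrix}H/k&\sqrt{I-H^2/k^2}\\ \sqrt{I-H^2/k^2}&-H/k\end{pmatrix}.$$

The power series of the square root gives $\|O_H-O_{H'}\|\le2\|H-H'\|/k$. Replacing queries one at a time [13] then gives

$$|f_v(\xi)-f_v(\xi')|\le q\|\xi-\xi'\|_\infty . \tag{D1}$$

Let $E$ be the $3\times3$ matrix with all entries $\frac13$, and define on $\mathbb R^3$

$$\chi(z):=\frac{\operatorname{Tr}\exp(bE+\operatorname{diag}z)}{e^b+2}.$$

For $y\in\mathbb R^{\mathcal V}$, set $A(y)=\ln(27(e^b+2))I-\operatorname{diag}y$. Summing over $j$ removes the off-diagonal entries, so

$$\sum_je^{-H_{c,j}-A(y)}=\tfrac19\operatorname{diag}w_c,\qquad w_c:=\nabla\chi(\xi_c+y), \tag{D2}$$

where $\nabla\chi$ is evaluated on each triple of color $c$. By Theorem 1, if

$$w_1+w_2+w_3=\mathbf 1, \tag{D3}$$

then $A(y)=A^\star$ and $p_v=w_1(v)$. Since $\nabla\chi(0)=\frac13\mathbf1$, we have $p_v(0)=\frac13$.

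We next compute the Hessian of $\chi$ at $0$. The vector $\mathbf1$ has eigenvalue $\frac13$. For $z\perp\mathbf1$ and $Y=\operatorname{diag}z$, we have $EYE=0$, and so

$$\int_0^1\operatorname{Tr}\big[e^{sbE}Ye^{(1-s)bE}Y\big]ds=\Big(\frac{2(e^b-1)}b+1\Big)\frac{\|z\|_2^2}3 .$$

Consequently,

$$\nabla^2\chi(0)=\tfrac13\big(\eta I+(1-\eta)E\big),\qquad\eta=\frac{1+2(e^b-1)/b}{e^b+2}=\Theta(1/k).$$

Its diagonal entries are $\alpha=(1+2\eta)/9$, and its off-diagonal entries are $\beta=(1-\eta)/9$. Define $\theta=\Theta(k^{-1/2})$ by $\cosh\theta=1+9\eta/(4(1-\eta))$.

Put $D_c=\frac13(\eta I+(1-\eta)E_c)$. The linearization of (D3) is

$$\sum_cD_c(\xi_c+y)=0. \tag{D4}$$

It has a unique solution $y(\xi)$ because $\sum_cD_c\ge\eta I$. Write $\bar p(\xi)=\frac13\mathbf1+D_1(\xi_1+y(\xi))$ for the linearized probability.

### 2. Tree-like systems

Starting from a root $o$, attach one triple of each color, each with two new children. At each child, attach triples of the two other colors, and continue to level $\ell+1$. Level $n\ge1$ has $6\cdot4^{n-1}$ vertices. A triple system is *tree-like at $o$* if it contains this structure, with all vertices distinct.

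Take three copies of the structure. For each last-level vertex and each of its missing colors, join its three copies into a triple. This gives a system $\mathcal T_\ell$ with $24\cdot4^\ell-3$ vertices that is tree-like at a root.

Let $g_c$ cyclically permute every triple of color $c$ in $\mathcal T_\ell$, and let $\mathcal G_\ell$ be the finite group generated by $g_1,g_2,g_3$. Distinct reduced words with at most $\ell+1$ syllables send the root to distinct vertices, so they are distinct group elements. The cosets $\langle g_c\rangle v$ therefore make $\mathcal G_\ell$ a triple system that is tree-like at the identity. By right translation, it is tree-like at every vertex.

**Lemma 8.** *Suppose that the system is tree-like at $o$, with $\ell\ge1$.*

1. *There is a vector $s$ with $\bar p_o(s)=\frac13+2\beta$, $\|s\|_\infty\le\rho$, and $\|s\|_2\le3\cdot2^\ell\rho$, where $\rho=Ck^{3/2}(e^\theta/2)^\ell$.*
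2. *There are $\delta,C_k>0$, depending only on $k$, such that for all large $\ell$ some $\xi$ has $p_o(\xi)=\frac13+\delta$ and $\|\xi\|_\infty\le C_k(e^{2\theta}/2)^\ell$.*

*Proof.* Set $y=0$ outside levels $1,\dots,\ell$. On each of the three branches at $o$, let $y$ take a value $y_n$ that depends only on the level, with $y_0=0$. Let $\xi$ vanish except on the triples whose parent is at level $\ell$. These triples contain $9\cdot4^\ell$ entries in total.

Write $a_{\rm par}(u,u')=\partial_1\chi(u,u',u')$ and $a_{\rm ch}(u,u')=\partial_2\chi(u,u',u')$. At levels $1\le n<\ell$, condition (D3) reads

$$a_{\rm ch}(y_{n-1},y_n)+2a_{\rm par}(y_n,y_{n+1})=1. \tag{D5}$$

On each triple whose parent is at level $\ell$, choose $\xi$ so that

$$\nabla\chi\big(\xi+(y_\ell,0,0)\big)=\Big(\frac{1-a_{\rm ch}(y_{\ell-1},y_\ell)}2,\ \frac13,\ \frac13\Big). \tag{D6}$$

Then (D3) holds at every vertex other than $o$. At $o$, it requires the three values of $a_{\rm par}(0,y_1)$ to sum to one.

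For statement 1, replace $\nabla\chi$ by its first-order Taylor polynomial. Equation (D5) becomes $4\beta y_{n+1}+(3\alpha+\beta)y_n+\beta y_{n-1}=0$, or equivalently

$$4y_{n+1}+4\cosh(\theta)\,y_n+y_{n-1}=0 .$$

Its characteristic roots are $-\frac12e^{\pm\theta}$. Take $y_1=1,-1,0$ on the branches of colors $1,2,3$, respectively. The condition at $o$ then holds, and $\bar p_o=\frac13+2\beta$. Moreover,

$$|y_n|\le2^{1-n}\frac{\sinh n\theta}{\sinh\theta}\le\theta^{-1}(e^\theta/2)^n .$$

Since $\|\nabla^2\chi(0)^{-1}\|=3/\eta\le Ck$, the solution $s$ of the linearized (D6) obeys the stated bounds.

For statement 2, note that $\partial_{u'}a_{\rm par}(0,0)=2\beta\ne0$. By the implicit function theorem, (D5) defines a smooth map $(y_{n-1},y_n)\mapsto(y_n,y_{n+1})$ near its fixed point $0$. Its Jacobian there has eigenvalues $-\frac12e^{\pm\theta}$. In a suitable norm and a small neighborhood of $0$, the map therefore contracts by the factor $e^{2\theta}/2<1$.

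For small $\delta$, choose $y_1$ on the three branches so that $a_{\rm par}(0,y_1)$ equals $\frac13+\delta$, $\frac13-\delta$, and $\frac13$, respectively. Then $|y_n|\le C_k(e^{2\theta}/2)^n$. The Hessian of $\chi$ at $0$ is invertible, so the inverse function theorem solves (D6) with the required bound. ∎

### 3. Worst-case inputs

Apply Lemma 8(2) to $\mathcal T_\ell$. An algorithm with error $\delta_k:=\delta/3$ on input $|o\rangle$ must have $f_o(\xi)-f_o(0)\ge\delta/3$. By (D1),

$$q\ge\frac{\delta}{3C_k}\,2^\ell e^{-2\theta\ell}\ge c_k\,d^{1/2-\theta/\ln2}.$$

This proves the second statement of Theorem 5.

### 4. Accuracy of the linearization

**Lemma 9.** *Let the entries of $\xi$ be independent, symmetric, and bounded by $t\le1$. Then $\mathbb E\|p(\xi)-\bar p(\xi)\|_2^2\le Ck^6t^4d$.*

*Proof.* Put $z_c=\xi_c+y(\xi)$, $\Sigma=\sum_{c,v}z_c(v)^4$, and $A=A(y(\xi))$. The operator $-H-A$ is a direct sum of $3\times3$ blocks $U_0+Y$. Each $Y$ is diagonal with entries from $z_c$, and each $U_0$ has spectrum in $[-b-5,-3]$.

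The difference between $\phi'(U_0+Y)$ and the first-order expansion of $e^{U_0+Y}$ has norm at most $C\|Y\|^2$. For $\|Y\|\le1$, this is Taylor's theorem, since $\phi'=\exp$ on the relevant spectrum. For $\|Y\|>1$, it follows from (A2). Using (D2), we obtain

$$\Big\|\sum_j\phi'(-H_{c,j}-A)-\tfrac19\operatorname{diag}\big(\tfrac13\mathbf1+D_cz_c\big)\Big\|_2^2\le C\Sigma. \tag{D7}$$

Summing over $c$ and using (D4) gives $\|\nabla F(A)\|_2^2\le C\Sigma$. Corollary 2 then yields $\|A-A^\star\|_2^2\le Ck^2\Sigma$. By (A2) and (D7) with $c=1$, we conclude that $\|p-\bar p\|_2^2\le Ck^2\Sigma$.

Each $z_c(v)$ is a linear form in $\xi$ whose coefficient vector has norm at most $1+1/\eta\le Ck$. Independence and symmetry give $\mathbb Ez_c(v)^4\le3(Ckt)^4$, and the claim follows. ∎

### 5. The reference state

Use the system $\mathcal G_\ell$ with $\ell=\lfloor\ln(1/\varepsilon)/(8\theta)\rfloor$. Suppose that the algorithm has error $\varepsilon$ on the reference state. Measuring the purifying system in the vertex basis shows that, for every $\xi$,

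$$\frac1d\sum_v(f_v-p_v)^2\le\frac1d\sum_v|f_v-p_v|\le\varepsilon .$$

Let $t=\varepsilon^{1/4}$. Draw the entries of $\xi$ independently with density $t^{-1}\cos^2(\pi u/(2t))$ on $[-t,t]$. By Lemma 9, some vertex $o$ satisfies

$$\mathbb E(f_o-\bar p_o)^2\le Ck^6\varepsilon .$$

Take the vector $s$ from Lemma 8(1) for this vertex. The density vanishes at its endpoints and has Fisher information $\pi^2/t^2$. Integration by parts and Cauchy–Schwarz, as in [14], give

$$\big|\mathbb E\,\partial_s(f_o-\bar p_o)\big|\le\frac\pi t\|s\|_2\sqrt{\mathbb E(f_o-\bar p_o)^2}\le Ck^3\varepsilon^{1/4}2^\ell\rho .$$

We have $\partial_s\bar p_o=2\beta$, while $|\partial_sf_o|\le q\rho$ by (D1). Since $e^{\theta\ell}\le\varepsilon^{-1/8}$, it follows that

$$2\beta\le q\rho+Ck^{9/2}\varepsilon^{1/8}.$$

For $\varepsilon\le k^{-40}$, the last term is at most $Ck^{-1/2}$, which is below $\beta$ when $k$ is large. Therefore

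$$q\ge\frac\beta\rho\ge C^{-1}k^{-3/2}\varepsilon^{1/8}2^\ell\ge(1/\varepsilon)^{c_0\sqrt k},$$

where the last step uses $\theta=\Theta(k^{-1/2})$. This proves the first statement of Theorem 5. ∎
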